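\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\clB}{\mathcal{B}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clW}{\mathcal{W}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the pointwise limit theorem for a\\ critical stochastic heat equation with long-range noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

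\begin{document}
\maketitle

\begin{abstract}
Dunlap, Hairer and Li studied a semilinear stochastic heat equation in dimension $d\ge3$ whose noise has spatial correlations decaying like $|x|^{-2}$ and is logarithmically attenuated. They proved that its one-point law converges to the terminal law of a forward-backward stochastic differential equation (FBSDE). We give a short, self-contained proof of this theorem. At each space-time point, we drive the FBSDE by a heat-kernel average of the noise. One Gaussian covariance computation shows that the resulting field almost solves the heat equation, and a contraction estimate finishes the proof. The argument gives convergence in $L^2$, needs only second moments, and allows a Lipschitz constant larger by a factor of $\sqrt2$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the $\RR^\fkm$-valued stochastic heat equation
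\begin{equation}\label{eq:SPDE}
\dif u_t(x)=\frac12\Delta u_t(x)\,\dif t+\frac{\sigma(u_t(x))}{\sqrt{\log\rho^{-1}}}\,\dif W^\rho_t(x),\qquad t>0,\ x\in\RR^d,\ d\ge3,
\end{equation}
whose noise is white in time and, above the length scale $\rho^{1/2}$, correlated in space like $|x|^{-2}$. This decay is both non-integrable and critical for the diffusive scaling. Dunlap, Hairer and Li \cite{DHL25} identified the limiting law of $u_t(x)$ as $\rho\downarrow0$. Our purpose is to give a more direct proof of their theorem.

We work in the setting of \cite{DHL25}. The map $\sigma\colon\RR^\fkm\to\RR^\fkm\otimes\RR^\fkn$ is Lipschitz for the Frobenius norm. Let $G_t(x)=(2\pi t)^{-d/2}\mathrm{e}^{-|x|^2/(2t)}$, and let $\clG_t$ be convolution with $G_t$. The noise is centered Gaussian, takes values in $\RR^\fkn$, and has covariance
\[
\EE[\dif W^\rho_t(x)\,\dif W^\rho_{t'}(x')^\top]=\delta(t-t')R^\rho(x-x')\Id_\fkn,\qquad R^\rho=G_{2\rho}*|\cdot|^{-2}.
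\]
The initial condition $u_0$ is a measurable random field, independent of the noise, with $\sup_x\EE|u_0(x)|^2<\infty$. We write $(\clF_t)$ for the completed filtration generated by $u_0$ and the noise. For fixed $\rho$ the function $R^\rho$ is bounded, so the usual Picard iteration (see \cite{Dal99}) gives a unique predictable solution of
\begin{equation}\label{eq:mild}
u_t(x)=\clG_tu_0(x)+\frac1{\sqrt{\log\rho^{-1}}}\int_0^t\clG_{t-s}[\sigma(u_s)\,\dif W^\rho_s](x)
\end{equation}
with second moments bounded on $[0,T]\times\RR^d$ for each $T$. This is what we mean by the solution of \eqref{eq:SPDE}.

To describe the limit, put
\[
f\coloneqq\frac{\sigma}{\sqrt{2(d-2)}},\qquad \kappa\coloneqq\Lip(f),
\]
and consider, for $Q\in[0,1]$, the forward-backward SDE
\begin{subequations}\label{eq:FBSDE}
\begin{align}
\dif\Gamma_{a,Q}(q)&=J(Q-q,\Gamma_{a,Q}(q))\,\dif B(q),\qquad \Gamma_{a,Q}(0)=a;\label{eq:SDE}\\
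J(Q,b)&=\EE f(\Gamma_{b,Q}(Q)),\qquad b\in\RR^\fkm.\label{eq:J}
\end{align}
\end{subequations}
Here $B$ is a standard Brownian motion in $\RR^\fkn$, independent of $a$. The unknown is the \emph{decoupling function} $J\colon[0,1]\times\RR^\fkm\to\RR^\fkm\otimes\RR^\fkn$. We call $J$ \emph{admissible} if it is continuous and is Lipschitz in its second argument, uniformly in the first. If $\kappa<1$, there is exactly one admissible solution (Proposition~\ref{prop:FBSDE}).

The noise itself provides a Brownian motion at each space-time point. For $t>0$, define
\begin{equation}\label{eq:clock}
\Lambda_t\coloneqq\log(1+t/\rho),\qquad \theta_t(s)\coloneqq\frac1{\Lambda_t}\log\frac{t+\rho}{t-s+\rho},
\end{equation}
so that $\theta_t$ is an increasing bijection from $[0,t]$ to $[0,1]$. Then define $B^{t,x}$ on $[0,1]$ by
\begin{equation}\label{eq:Bdef}
B^{t,x}(\theta_t(s))\coloneqq\sqrt{\frac{2(d-2)}{\Lambda_t}}\int_0^s\clG_{t-r}[\dif W^\rho_r](x),\qquad s\in[0,t].
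\end{equation}
We check in Section~\ref{sec:decorrelation} that $B^{t,x}$ is a standard Brownian motion. We can now state the result.

\begin{thm}\label{thm:main}
Assume that $\Lip(\sigma)<\sqrt{2(d-2)}$. Fix $T>0$ and $X\in\RR^d$, and let $a=\clG_Tu_0(X)$. Let $\Gamma^{t,x}$ be the solution of \eqref{eq:SDE} with $Q=1$ and $B=B^{t,x}$. Then
\begin{equation}\label{eq:strong}
\lim_{(\rho,t,x)\to(0,T,X)}\EE|u_t(x)-\Gamma^{t,x}(1)|^2=0.
\end{equation}
In particular, in the Wasserstein-$2$ distance,
\begin{equation}\label{eq:W2}
\lim_{\rho\downarrow0}\clW^2\bigl(u_T(X),\Gamma_{\clG_Tu_0(X),1}(1)\bigr)=0.
\end{equation}
\end{thm}

\begin{rem}
Theorem~1.1 of \cite{DHL25} is \eqref{eq:W2} under the stronger hypotheses that $\Lip(\sigma)<\sqrt{d-2}$ and $\sup_x\EE|u_0(x)|^\ell<\infty$ for some $\ell>2$. Our range of Lipschitz constants is the whole range in which \cite{DHL25} solves the FBSDE. It is suggested there that no restriction on $\Lip(\sigma)$ should be needed, and we do not settle that question. As in \cite{DHL25}, no rate of convergence is obtained.
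\end{rem}

Limits of this kind were first found for the two-dimensional equation with short-range noise, by Caravenna, Sun and Zygouras \cite{CSZ17} in the linear case and by Dunlap and Gu \cite{DG22} in the semilinear case. Dunlap and Graham \cite{DG23} extended the semilinear result by a renormalization argument. The proof in \cite{DHL25} follows the scheme of \cite{DG22}. The noise is turned off on a family of time intervals, and the solution is flattened at the end of each, which produces a Markov chain. The variance of its steps is computed with a Malliavin calculus estimate in the spirit of \cite{GHL25}. Higher moment bounds, compactness of approximate decoupling functions and a diffusion approximation theorem then identify the limit. We know of no other proof of the theorem. The recent work of Castillo and Dunlap \cite{CD26} on two-dimensional long-range noise also uses turning off the noise and flattening.

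We use none of these steps, but we do borrow several ideas. The logarithmic clock comes from \cite{CSZ17,DG22}. Brownian motions that branch at a time set by the distance between two points appear in the multipoint limit theorems of \cite{DG22,DG23}. The principle that an approximate mild solution is close to the true one is used in \cite{DG23}. The FBSDE, and the reading of its diffusivity as a conditional expectation, are due to \cite{DHL25}. Section~\ref{sec:FBSDE} is the classical short-time contraction argument for FBSDEs \cite{Ant93,Del02}. What is new here is to use the branching Brownian motions to \emph{construct} an approximate solution from the noise.

\subsection{Proof strategy and organization of the paper}

We substitute the field $v_t(x)=\Gamma^{t,x}(1)$ into the mild equation. This field is one fixed functional, independent of $\rho$, evaluated on the Brownian motions $B^{t,x}$. Its correlations are therefore determined by a Gaussian covariance, and no decorrelation estimate for $u$ is needed.

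Take two points at parabolic distance $\rho^{q/2}$. Asymptotically, their Brownian motions agree until time $q$ and then move independently. In the mild equation at $(t,x)$, the contribution of clock time $q$ comes from points at just this distance from $(t,x)$. Because the noise has long range, two such points are typically also at this distance from \emph{each other}. Hence, in the It\^o isometry, $f(v)$ may be replaced by its conditional expectation given the common part of the Brownian motions. That conditional expectation is the diffusivity in \eqref{eq:SDE}, so $v$ almost solves the equation. Since $\kappa<1$, it must then be close to $u$.

Section~\ref{sec:FBSDE} solves the FBSDE. Section~\ref{sec:integral} rewrites the It\^o isometry in the clock \eqref{eq:clock} and deduces a second moment bound. Section~\ref{sec:decorrelation} contains the covariance computation, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Only standard stochastic calculus is taken for granted.

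\subsection{Notation}

We write $|\cdot|$ for the Euclidean and Frobenius norms, $A:A'=\tr(A^\top A')$ for the Frobenius inner product, and $\|Z\|=(\EE|Z|^2)^{1/2}$. The notation $g\asymp g'$ means that $g/g'$ is eventually bounded above and below by positive constants. Dependence on $\rho$ is usually suppressed. We assume throughout that $\kappa<1$.

\section{The forward-backward SDE}\label{sec:FBSDE}

In this section $(\clB_q)$ is the completed filtration generated by $B$ and, if it is random, the initial value $a$.

\begin{prop}\label{prop:FBSDE}
Exactly one admissible $J$ satisfies \eqref{eq:FBSDE} for all $Q\in[0,1]$. For this $J$ and any square-integrable $a$ independent of $B$, we have
\begin{equation}\label{eq:condexp}
J(Q-q,\Gamma_{a,Q}(q))=\EE[f(\Gamma_{a,Q}(Q))\mid\clB_q],\qquad 0\le q\le Q\le 1.
\end{equation}
\end{prop}

\begin{proof}
For $0\le p\le Q\le1$ and $\eta\in L^2(\clB_p)$, consider the equation
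\begin{equation}\label{eq:fixedpoint}
\xi=\eta+\int_p^Q\EE[f(\xi)\mid\clB_q]\,\dif B(q),\qquad \xi\in L^2(\clB_Q).
\end{equation}
By the It\^o isometry and Jensen's inequality, the right side is $\kappa$-Lipschitz in $\xi$. So there is a unique solution $\xi_{p,Q}(\eta)$, and
\begin{equation}\label{eq:xibounds}
\|\xi_{p,Q}(\eta)-\xi_{p,Q}(\eta')\|\le\frac{\|\eta-\eta'\|}{1-\kappa},\qquad \|\xi_{p,Q}(\eta)\|\le\frac{\|\eta\|+|f(0)|}{1-\kappa}.
\end{equation}

\emph{Uniqueness.} If $J$ is an admissible solution, then \eqref{eq:condexp} follows from \eqref{eq:J} and the Markov property of \eqref{eq:SDE}. Hence $\Gamma_{b,Q}(Q)=\xi_{0,Q}(b)$, and so
\begin{equation}\label{eq:Jformula}
J(Q,b)=\EE f(\xi_{0,Q}(b)).
\end{equation}

\emph{Existence.} Define $J$ by \eqref{eq:Jformula}. It is uniformly Lipschitz in $b$ by \eqref{eq:xibounds}. We claim that
\begin{equation}\label{eq:flow}
\EE[f(\xi_{p,Q}(\eta))\mid\clB_p]=J(Q-p,\eta).
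\end{equation}
If $\eta=b$ is deterministic, then the copy of $\xi_{0,Q-p}(b)$ built from $B(p+\cdot)-B(p)$ solves \eqref{eq:fixedpoint} and is independent of $\clB_p$, so \eqref{eq:flow} holds. If $\eta$ takes finitely many values $b_i$, then $\sum_i\one_{\{\eta=b_i\}}\xi_{p,Q}(b_i)$ solves \eqref{eq:fixedpoint}, so \eqref{eq:flow} holds again. The general case follows because both sides are continuous in $\eta\in L^2$.

Now let $\xi=\xi_{0,Q}(b)$ and $\Gamma(p)=b+\int_0^p\EE[f(\xi)\mid\clB_q]\,\dif B(q)$. Then $\xi=\xi_{p,Q}(\Gamma(p))$, so \eqref{eq:flow} gives $\EE[f(\xi)\mid\clB_p]=J(Q-p,\Gamma(p))$. Taking expectations and using \eqref{eq:xibounds}, we find
\[
|J(Q,b)-J(Q-p,b)|\le C\|\Gamma(p)-b\|\le C'(1+|b|)\sqrt p,
\]
so $J$ is admissible. Moreover, $\Gamma$ solves \eqref{eq:SDE} and $\Gamma(Q)=\xi$, so \eqref{eq:Jformula} is \eqref{eq:J}.
\end{proof}

\section{Integral estimates and moment bound}\label{sec:integral}

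Let $K_\tau=G_\tau*|\cdot|^{-2}$, so that $R^\rho=K_{2\rho}$. The function $K_\tau(z)$ is smooth in $(\tau,z)\in(0,\infty)\times\RR^d$, and for $w>0$,
\begin{equation}\label{eq:K}
wK_\tau(z)=K_{\tau/w}(z/\sqrt w),\qquad K_\tau(0)=\frac1{(d-2)\tau},\qquad 0\le K_\tau(z)\le\frac{C}{\tau+|z|^2}.
\end{equation}
The first identity is a change of variables, and the second follows in polar coordinates. For the bound, it suffices to take $\tau=1$. The function $K_1$ is bounded because $|\cdot|^{-2}\in L^1+L^\infty$. Splitting $\int G_1(z-y)|y|^{-2}\,\dif y$ at $|y|=|z|/2$ gives $K_1(z)\le4|z|^{-2}+C|z|^{d-2}\mathrm{e}^{-|z|^2/8}$, which supplies the decay.

For a predictable $\RR^\fkm\otimes\RR^\fkn$-valued field $h$ with bounded second moments, set
\[
I_{t,x}[h]\coloneqq\sqrt{\frac{2(d-2)}{\Lambda_t}}\int_0^t\clG_{t-s}[h_s\,\dif W^\rho_s](x).
\]
The mild equation \eqref{eq:mild} then reads
\begin{equation}\label{eq:mildI}
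u_t(x)=\clG_tu_0(x)+\lambda_tI_{t,x}[f(u)],\qquad\lambda_t\coloneqq\sqrt{\Lambda_t/\log\rho^{-1}}.
\end{equation}
Note that $\lambda_t$ is increasing in $t$, and that $\lambda_t\to1$ as $\rho\downarrow0$, locally uniformly in $t>0$.

Given $(t,x)$, we associate to each $(q,z_1,z_2)\in(0,1)\times\RR^d\times\RR^d$ the variables
\begin{equation}\label{eq:coords}
s=\theta_t^{-1}(q),\qquad y_i=x+\sqrt{t-s}\,z_i.\qquad\text{Thus}\quad t-s+\rho=(t+\rho)^{1-q}\rho^q.
\end{equation}

\begin{lem}\label{lem:isometry}
There are probability measures $\nu_{\rho,t}$ on $(0,1)\times\RR^d\times\RR^d$ such that, in the variables \eqref{eq:coords},
\begin{equation}\label{eq:isometry}
\|I_{t,x}[h]\|^2=\int\EE[h_s(y_1):h_s(y_2)]\,\dif\nu_{\rho,t}.
\end{equation}
If $g_k$ are uniformly bounded measurable functions and $\gamma$ is a constant with $\limsup_kg_k\le\gamma$ Lebesgue-almost everywhere, then for any sequence $(\rho_k,t_k)$,
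\begin{equation}\label{eq:fatou}
\limsup_{k\to\infty}\int g_k\,\dif\nu_{\rho_k,t_k}\le\gamma.
\end{equation}
\end{lem}

\begin{proof}
By the It\^o isometry,
\[
\|I_{t,x}[h]\|^2=\frac{2(d-2)}{\Lambda_t}\int_0^t\!\iint\EE[h_s(y_1):h_s(y_2)]\,K_{2\rho}(y_1-y_2)\prod_{i=1}^2G_{t-s}(x-y_i)\,\dif y_1\,\dif y_2\,\dif s.
\]
Since $\dif s=\Lambda_t(t-s+\rho)\,\dif q$, this is \eqref{eq:isometry}, where $\nu_{\rho,t}$ has density
\[
2(d-2)(t-s+\rho)\,K_{2\rho}\bigl(\sqrt{t-s}\,(z_1-z_2)\bigr)\,G_1(z_1)G_1(z_2).
\]
Its integral over $(z_1,z_2)$ is $2(d-2)(t-s+\rho)K_{2(t-s+\rho)}(0)=1$, so $\nu_{\rho,t}$ is a probability measure. By \eqref{eq:K}, the density is at most $C(1+|z_1-z_2|^{-2})G_1(z_1)G_1(z_2)$. This bound does not depend on $(\rho,t)$, and it is integrable because $d\ge3$. Dominated convergence gives $\int(g_k-\gamma)^+\,\dif\nu_{\rho_k,t_k}\to0$, which implies \eqref{eq:fatou}.
\end{proof}

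\begin{prop}\label{prop:moment}
The quantity $M_\rho\coloneqq\sup_{t\le2T,\,x\in\RR^d}\|u_t(x)\|$ stays bounded as $\rho\downarrow0$.
\end{prop}

\begin{proof}
By \eqref{eq:isometry} and the Cauchy--Schwarz inequality, $\|I_{t,x}[h]\|\le\sup_{s\le t,\,y}\|h_s(y)\|$. So \eqref{eq:mildI} gives
\[
M_\rho\le\sup_x\|u_0(x)\|+\lambda_{2T}\bigl(|f(0)|+\kappa M_\rho\bigr).
\]
The claim follows because $M_\rho<\infty$ and $\lambda_{2T}\kappa\to\kappa<1$.
\end{proof}

\section{Decorrelation of the Brownian motions}\label{sec:decorrelation}

The processes \eqref{eq:Bdef} are jointly Gaussian, centered, and independent of $u_0$. For $t'\le t$, we have $\EE[B^{t,x}(q)B^{t',x'}(q')^\top]=c(q,q')\Id_\fkn$, where
\begin{equation}\label{eq:cov}
c(q,q')=\frac{2(d-2)}{\sqrt{\Lambda_t\Lambda_{t'}}}\int_0^{t'}\one_{\{\theta_t(r)\le q,\ \theta_{t'}(r)\le q'\}}K_{t+t'-2r+2\rho}(x-x')\,\dif r.
\end{equation}
When $(t',x')=(t,x)$, \eqref{eq:K} turns this into $\int_0^t\one_{\{\theta_t(r)\le q\wedge q'\}}\theta_t'(r)\,\dif r=q\wedge q'$. So $B^{t,x}$ is a standard Brownian motion. For fixed $\rho$, the covariance is locally Lipschitz in all its parameters, so Kolmogorov's criterion lets us take $B^{t,x}(q)$ jointly continuous in $(t,x,q)$. Since $B^{t,x}$ is $\clF_t$-measurable, any Borel function of $(a,B^{t,x})$ is then a predictable field on $t>0$.

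From now on $a=\clG_Tu_0(X)$. The law $\mu$ of $(a,B^{t,x})$ is the product of the law of $a$ and Wiener measure, so it does not depend on $(\rho,t,x)$. For a matrix-valued $F\in L^2(\mu)$ and $p\in[0,1]$, define $F_p\in L^2(\mu)$ by
\[
F_p(a,B)=\EE[F(a,B)\mid\clB_p].
\]

\begin{prop}\label{prop:branching}
Let $\rho\downarrow0$ along a sequence. Let $(t,x)$ and $(t',x')$ depend on $\rho$ in such a way that $t,t'\to T$ and $|t-t'|+|x-x'|^2\asymp\rho^p$ for some $p\in(0,1)$. Then, for all $F,F'\in L^2(\mu)$,
\begin{equation}\label{eq:branching}
\EE\bigl[F(a,B^{t,x}):F'(a,B^{t',x'})\bigr]\to\int F_p:F'_p\,\dif\mu.
\end{equation}
\end{prop}

\begin{proof}
By symmetry we may assume that $t'\le t$. In \eqref{eq:cov}, substitute $\alpha=\theta_{t'}(r)$ and write $w=t'-r+\rho$. Then $w=(t'+\rho)^{1-\alpha}\rho^\alpha\asymp\rho^\alpha$ and $\dif r=\Lambda_{t'}w\,\dif\alpha$. Using the scaling relation in \eqref{eq:K}, we get
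\[
c(q,q')=\sqrt{\frac{\Lambda_{t'}}{\Lambda_t}}\int_0^{q'}\one_{\{\theta_t(r)\le q\}}\,2(d-2)\,K_{2+(t-t')/w}\Bigl(\frac{x-x'}{\sqrt w}\Bigr)\,\dif\alpha.
\]
The prefactor tends to $1$, and the integrand is bounded by \eqref{eq:K}. The size of $(t-t'+|x-x'|^2)/w$ is $\rho^{p-\alpha}$. If $\alpha>p$, this ratio diverges, and the integrand tends to $0$ by \eqref{eq:K}. If $\alpha<p$, the ratio vanishes, so the factor after the indicator tends to $2(d-2)K_2(0)=1$, while
\[
\theta_t(r)=\frac1{\Lambda_t}\log\frac{t+\rho}{w+t-t'}\to\alpha.
\]
By dominated convergence,
\begin{equation}\label{eq:covlimit}
c(q,q')\to q\wedge q'\wedge p.
\end{equation}
Hence the Gaussian pair $(B^{t,x},B^{t',x'})$ converges in finite-dimensional distributions to a pair $(B,B')$ of Brownian motions that agree on $[0,p]$ and have independent increments afterwards. We take this pair independent of $a$.

Suppose first that $F$ and $F'$ are bounded continuous functions of $a$ and finitely many values of the path. Then the left side of \eqref{eq:branching} converges to $\EE[F(a,B):F'(a,B')]$. This equals the right side, since $B$ and $B'$ are conditionally independent given $\clB_p$. Such functions are dense in $L^2(\mu)$. Both sides of \eqref{eq:branching} are bilinear and are bounded by $\|F\|_{L^2(\mu)}\|F'\|_{L^2(\mu)}$ for every $\rho$, so the general case follows.
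\end{proof}

\section{Convergence to the forward-backward SDE}\label{sec:proof}

Since \eqref{eq:SDE} has a unique strong solution, there is a Borel map $\Phi\in L^2(\mu)$, independent of $(\rho,t,x)$, such that $\Gamma^{t,x}(1)=\Phi(a,B^{t,x})$ almost surely. Define the predictable field
\[
v_t(x)\coloneqq\Phi(a,B^{t,x}),\qquad t>0,\ x\in\RR^d.
\]
We first show that $v$ almost solves \eqref{eq:mildI} near $(T,X)$.

\begin{prop}\label{prop:residual}
As $(\rho,t,x)\to(0,T,X)$, we have $\|v_t(x)-a-I_{t,x}[f(v)]\|\to0$.
\end{prop}

\begin{proof}
Let $F=f\circ\Phi$ and $Y(q)=J(1-q,\Gamma^{t,x}(q))$. By \eqref{eq:condexp}, $Y(q)=F_q(a,B^{t,x})$. By \eqref{eq:SDE} and the definition \eqref{eq:Bdef} of $B^{t,x}$,
\[
v_t(x)-a=\int_0^1Y(q)\,\dif B^{t,x}(q)=I_{t,x}[Y\circ\theta_t],
\]
where we regard $Y(\theta_t(s))$ as a predictable field that is constant in space. So \eqref{eq:isometry} gives
\[
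\|v_t(x)-a-I_{t,x}[f(v)]\|^2=\int g\,\dif\nu_{\rho,t},
\]
where, in the variables \eqref{eq:coords},
\[
g(q,z_1,z_2)=\EE\Bigl[\bigl(F_q(a,B^{t,x})-F(a,B^{s,y_1})\bigr):\bigl(F_q(a,B^{t,x})-F(a,B^{s,y_2})\bigr)\Bigr].
\]
In particular, $|g|\le4\|F\|_{L^2(\mu)}^2$.

Let $(\rho,t,x)\to(0,T,X)$ along a sequence, and fix $q\in(0,1)$ and $z_1\ne z_2$. By \eqref{eq:coords}, we have $t-s\asymp\rho^q$. Therefore any two of the three points $(t,x)$, $(s,y_1)$, $(s,y_2)$ satisfy the hypothesis of Proposition~\ref{prop:branching} with $p=q$. Expand $g$ into four expectations. The first equals $\|F_q\|^2_{L^2(\mu)}$. Since $(F_q)_q=F_q$, each of the other three converges to this same number by \eqref{eq:branching}. Two of the four carry a minus sign, so $g(q,z_1,z_2)\to0$. The proposition now follows from \eqref{eq:fatou} with $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e_t(x)=\|u_t(x)-v_t(x)\|$. By Proposition~\ref{prop:moment}, this is bounded on $(0,2T]\times\RR^d$, uniformly for small $\rho$. Hence
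\[
\varepsilon\coloneqq\limsup_{(\rho,t,x)\to(0,T,X)}e_t(x)<\infty.
\]
Choose a sequence $(\rho,t,x)\to(0,T,X)$ along which $e_t(x)\to\varepsilon$. By \eqref{eq:mildI},
\begin{align*}
u_t(x)-v_t(x)&=\bigl(\clG_tu_0(x)-a\bigr)+(\lambda_t-1)I_{t,x}[f(u)]\\
&\qquad+\bigl(a+I_{t,x}[f(v)]-v_t(x)\bigr)+I_{t,x}[f(u)-f(v)].
\end{align*}
The first three terms tend to $0$ in $L^2$. For the first, the norm is at most $\sup_y\|u_0(y)\|$ times the $L^1$ distance between $G_t(x-\cdot)$ and $G_T(X-\cdot)$. For the second, we use Proposition~\ref{prop:moment} and $\lambda_t\to1$. For the third, we use Proposition~\ref{prop:residual}.

For the last term, \eqref{eq:isometry} and the Cauchy--Schwarz inequality give
\[
\|I_{t,x}[f(u)-f(v)]\|^2\le\kappa^2\int e_s(y_1)\,e_s(y_2)\,\dif\nu_{\rho,t}.
\]
For each fixed $(q,z_1,z_2)$, \eqref{eq:coords} shows that $(\rho,s,y_i)\to(0,T,X)$. By the definition of $\varepsilon$, the upper limit of the integrand is therefore at most $\varepsilon^2$. Applying \eqref{eq:fatou}, we conclude that $\varepsilon\le\kappa\varepsilon$. Since $\kappa<1$, this forces $\varepsilon=0$, which is \eqref{eq:strong}. Finally, $\Gamma^{T,X}(1)$ has the law of $\Gamma_{a,1}(1)$, so \eqref{eq:W2} follows.
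\end{proof}

\end{document}
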